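\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\bf
Global linearization of birational \\
Weyl group actions and the connection problem \\
for $q$-Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\par\medskip\noindent{\it Proof\/}:\ \ }
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
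\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\begin{document}
\maketitle

\section*{Introduction}

Noumi and Yamada \cite{NY} traced the Robinson-Schensted-Knuth (RSK)
correspondence and a family of discrete Painlev\'e equations to a single
operation, the exchange of two bidiagonal matrices. This operation
generates a subtraction-free birational action of two commuting extended
affine Weyl groups $\widetilde W^m$ and $\widetilde W_n$ on $m\times n$
matrices, depending on two parameters $\sfp,\sfq$. The translations of
$\widetilde W^m$ are the time evolutions of the $q$-Painlev\'e system of type
$(m,n)$ of Kajiwara, Noumi and Yamada \cite{KNY1,KNY2}. Since no subtraction
occurs, positive initial data give a solution for all times, and the
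equations have a piecewise linear counterpart on integer matrices. We are
concerned with the long-time behaviour of these solutions.

For equations of second order, much is known through the Riemann-Hilbert
method. Mano \cite{Mano} constructed families of solutions of
$q$-Painlev\'e VI with prescribed asymptotics, and found that their Birkhoff
matrices factorize. Ohyama, Ramis and Sauloy \cite{ORS} developed this
factorization and raised the problem of extending it to higher rank (see
also \cite{Ma}). The connection problem was solved for the general solution
of $q$-Painlev\'e VI by Roffelsen \cite{R}, and of $q$-Painlev\'e III$_3$ by
Gavrylenko \cite{G}. The work closest to ours is that of Lin, Tang and Xu
\cite{LTX}. They treat generic deformations of linear systems of any rank and
of degree one, and ask about higher degree. In that approach one first
constructs solutions with prescribed asymptotics, and then shows that they
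form a generic family. This does not decide whether a given solution belongs
to the family.

On the piecewise linear side, solutions that are linear for large times have
been studied for particular equations of second order \cite{Mu,TT,IT}. For a
different system, the skew RSK dynamics on a cylinder, a linearizing bijection
was found by Imamura, Mucciconi and Sasamoto \cite{IMS}.

\medskip
In this paper we determine the asymptotics of {\em every} positive solution,
for all $m,n\ge2$ and all $\sfp,\sfq>0$ with $\sfp^m\sfq^n\ne1$. (The excluded
case is the autonomous one.) The results are as follows.
\begin{itemize}
\item[(A)] The translations of $\widetilde W^m$ on $\Mat_{m,n}(\BR_{>0})$ are
simultaneously conjugate to explicit monomial maps. Every solution is
exponentially close to a unique monomial solution whose exponents lie in an
open alcove. Every such monomial solution occurs exactly once, and the
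correspondence is a real analytic diffeomorphism (Theorem \ref{thm:main}).
No genericity is assumed.
\item[(B)] The asymptotic data at the two ends of the time axis give two
factorizations of one matrix of theta functions, which plays the role of the
insertion tableau of a doubly infinite word. For nonresonant parameters this
identity determines the connection map, and the exponents are read off from
the zeros of an explicit determinant (Theorems \ref{thm:fact},
\ref{thm:conn} and Proposition \ref{prop:det}).
\item[(C)] Every integer solution of the piecewise linear system coincides
with a solution of a linear system after finitely many steps. This gives a
linearizing bijection onto an explicit set of integer matrices
(Theorem \ref{thm:comb}).
\end{itemize}
By transposition the same statements hold for $\widetilde W_n$. We do not
treat products of nontrivial translations from both groups, nor arbitrary
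complex initial data.

The proofs of (A) and (C) do not use the Riemann-Hilbert correspondence. We
show that the energy function of crystal theory \cite{NaY}, in its
subtraction-free form \cite{Y,LP}, has a finite sum along every positive orbit,
and that this sum is a Lyapunov function for all the fundamental translations
at once. The argument that keeps the exponents away from the walls of the
alcove is modelled on Moser's scattering theory for the Toda lattice
\cite{Mo}. The form of the answer in (B) follows Birkhoff \cite{B} and Mano
\cite{Mano}. Apart from the construction of the action in \cite{NY}, the
paper is self-contained.

\bigskip\noindent
{\sl Notes:}\ \ In \cite{NY} the word ``tropical'' refers to subtraction-free
rational objects. As it now usually has the opposite meaning, we avoid it.
Piecewise linear objects are called ``combinatorial'', as in \cite{NY}. The
letter $\rho$ denotes a number in $(0,1)$ which may change from line to line.
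Unless otherwise stated, $\rho$ and the constants in $O(\ )$ may depend on the
initial point.

\tableofcontents

\section{Preliminaries}
This section fixes the notation for the Weyl group action and for the energy.
We then compare each fundamental translation with a monomial map.

\subsection{The affine Weyl group action}
By a {\em row} we mean a sequence $u=(u_j)_{j\in\BZ}$ of positive numbers with
$u_{j+n}=u_j$. We set
\begin{equation}
a(u)=u_1\cdots u_n,\qquad E(u)=\diag(u)+\Lambda,\qquad
\Lambda=(\delta_{k,j+1})_{j,k\in\BZ}.
\end{equation}
For two rows $u,v$, put
\begin{equation}\label{eq:F}
\eps_j=\frac{v_{j+1}}{u_j},\qquad
F_j=1+\eps_{j-1}+\eps_{j-1}\eps_{j-2}+\cdots+\eps_{j-1}\cdots\eps_{j-n+1},
\end{equation}
and define the {\em crossing} $uv\to v'u'$ by
\begin{equation}\label{eq:R}
u'_j=u_{j-1}\frac{F_j}{F_{j-1}},\qquad
v'_j=v_j\frac{u_j}{u_{j-1}}\frac{F_{j-1}}{F_j}.
\end{equation}
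This is the unique nontrivial solution of $E(u)E(v)=E(v')E(u')$ for generic
$u,v$ (\cite{NY}, Lemma 4.4). Thus
\begin{equation}\label{eq:Toda}
v'_ju'_j=u_jv_j,\quad v'_j+u'_{j+1}=u_j+v_{j+1},\quad
a(u')=a(u),\quad a(v')=a(v).
\end{equation}

Fix $q>0$. We write a point of $\CX=\Mat_{m,n}(\BR_{>0})$ as a word
$X=u^1\cdots u^m$ in its rows, and put $a_i=a(u^i)$. Let $r_k$ be the crossing
of the $k$-th and $(k+1)$-st rows, and let $\omega X=u^2\cdots u^m(qu^1)$.
By \cite{NY}, Theorem 4.2, these maps generate an action of
$\widetilde W^m=\BZ^m\rtimes\FS_m$, in which $r_1,\ldots,r_{m-1}$ are the
adjacent transpositions of $\FS_m$. The translation by $\lambda\in\BZ^m$
multiplies $a_i$ by $q^{n\lambda_i}$.

The variables $x^i_j$ of \cite{NY}, which satisfy
$x^{i+m}_j=\sfq^{-1}x^i_j$ and $x^i_{j+n}=\sfp^{-1}x^i_j$, are related to ours by
\begin{equation}\label{eq:dict}
u^i_j=\sfp^{(i-j)/n}/x^i_j,\qquad q^n=\sfp^m\sfq^n .
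\end{equation}
The anti-automorphism $(G_{jk})\mapsto(G_{-k,-j})$ fixes $\Lambda$. Hence the
substitution $u^i_j\mapsto u^{m+1-i}_{-j}$ transforms $r_k,\omega,q$ into
$r_{m-k},\omega^{-1},q^{-1}$. We may therefore assume, and do assume from now
on, that
\[
0<q<1 .
\]

\subsection{Local energy}
The {\em energy} of the crossing \eqref{eq:R} is
\begin{equation}
H(u|v)=\sum_{j=1}^n\log F_j\ \ge 0 .
\end{equation}
Let $A,B$ be finite words of rows. We write $AB\to B'A'$ for the operation of
moving the rows of $A$ through those of $B$, each pair crossing once, and
$H(A|B)$ for the sum of the energies of these crossings. By definition,
\begin{equation}\label{eq:add}
\begin{array}{ll}
H(A|BC)=H(A|B)+H(A'|C)&\mbox{if}\ \ AB\to B'A',\\[2pt]
H(AB|C)=H(B|C)+H(A|C')&\mbox{if}\ \ BC\to C'B'.
\end{array}
\end{equation}
Crossings commute with multiplication of all the entries by $q$, and
$H(qA|qB)=H(A|B)$. Two words are {\em equivalent}, written $\sim$, if they are
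related by crossings of adjacent rows. The following property of the energy is
well known (cf.\ \cite{NaY,Y,LP}); we include a proof.

\begin{lemma}\label{lem:inv}
$H(A|B)$ depends only on the equivalence classes of $A$ and $B$.
\end{lemma}
\pf
By the braid relations, a crossing inside $A$ or $B$ commutes with the
operation $AB\to B'A'$. In view of \eqref{eq:add}, it is therefore enough to
consider $H(u|v^1v^2)$ and $H(u^1u^2|v)$. By continuity we may assume that the
three rows have distinct products $a(\cdot)$.

For a crossing $uv\to v'u'$ put $t=1-a(v)/a(u)$, so that
$F_{j+1}-\eps_jF_j=t$. Let $\xi\ne0$ be a column vector with $E(u)\xi=0$, and
$\zeta\ne0$ a row vector with $\zeta E(v)=0$. Define
\[
\xi'_{j+1}=F_j\xi_j/t,\qquad \zeta'_j=F_j\zeta_j/(t\,u_j).
\]
Using $\xi_{j+1}=-u_j\xi_j$ and $\zeta_{j-1}=-v_j\zeta_j$, one finds
\[
E(v)\xi'=\xi,\quad E(u')\xi'=0,\qquad \zeta'E(u)=\zeta,\quad \zeta'E(v')=0 .
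\]
Apply this twice, marking the two crossings by $(1)$ and $(2)$. For
$H(u|v^1v^2)$ we obtain
\[
F^{(1)}_jF^{(2)}_{j+1}=t^{(1)}t^{(2)}\,\xi''_{j+2}/\xi_j,\qquad
E(v^1)E(v^2)\xi''=\xi .
\]
The operator $E(v^1)E(v^2)$ is invertible on the space of vectors with
$\xi_{j+n}=(-1)^na(u)\xi_j$. Hence $\xi''$ is unchanged when $v^1,v^2$ are
crossed, and so is $t^{(1)}t^{(2)}$. The case of $H(u^1u^2|v)$ follows in the
same way from
$F^{(1)}_jF^{(2)}_j=t^{(1)}t^{(2)}u^1_ju^2_j\,\zeta''_j/\zeta_j$ and
$\zeta''E(u^1)E(u^2)=\zeta$.
\QED

\subsection{Translations and their monomial parts}
For $1\le d\le m-1$ write $X=AB$, where $A$ consists of the first $d$ rows.
If $AB\to B'A'$, we set
\begin{equation}
T_dX=A'(qB'),\qquad H_d(X)=H(A|B).
\end{equation}
The map $T_d$ is the translation by $(0^d,1^{m-d})$. The commuting maps
$T_1,\ldots,T_{m-1}$ and the scalar multiplication $\omega^m=q$ generate all the
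translations. We write $T^\nu=\prod_d T_d^{\nu_d}$ and $|\nu|=\sum_d|\nu_d|$.

Let $S_d$ be the monomial map obtained from $T_d$ by replacing each $F_j$ with
$1$ in every crossing. In the coordinates $U^i_j=u^1_j\cdots u^i_j$
(with $U^0_j=1$), it reads
\begin{equation}\label{eq:S}
U^i_j(S_dX)=\begin{cases}
U^i_{j-m+d}&(i\le d),\\
q^{i-d}\,U^i_j\,U^d_{j-m+d}/U^d_{j-i+d}&(i\ge d).
\end{cases}
\end{equation}
For $1\le i\le m-1$ and $0\le d\le m$ we introduce the monomials
\begin{equation}\label{eq:mu}
\eps^i_j=\frac{u^{i+1}_{j+1}}{u^i_j},\qquad
\mu^d_j=q\left(\prod_{l=0}^{n-1}
\frac{U^d_{j+1+l(m-d)}}{U^d_{j+l(m-d)}}\right)^{1/n}.
\end{equation}
We call the $\mu^d_j$ the {\em exponents}. They depend only on $j$ modulo
$\gcd(n,m-d)$, and $\mu^d_1\cdots\mu^d_n=q^n$. The inequalities $\mu^d_j<1$
thus define an open alcove of dimension $\gcd(n,m-d)-1$. Substitution in
\eqref{eq:S} gives the following.

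\begin{lemma}\label{lem:S}
$(1)$ The maps $S_d$ commute with each other.\newline
$(2)$ For each $e$, the map $S_d$ permutes $\mu^e_1,\ldots,\mu^e_n$ cyclically.
It fixes them if $e\ge d$.\newline
$(3)$ The map $S_d^n$ fixes $u^i_j$ for $i\le d$, and multiplies $u^i_j$ by
$(\mu^d_{j-i+d})^n$ for $i>d$. It fixes all the exponents and all $\eps^i_j$
with $i\ne d$, and it multiplies $\eps^d_j$ by $(\mu^d_j)^n$.
\end{lemma}
In the coordinates $\log X=(\log u^i_j)$, the map $S^\nu=\prod_dS_d^{\nu_d}$ is
affine. By (3), its linear part has norm $O(1+|\nu|)$ for $\nu\in\BZ^{m-1}$.

We next follow the crossings that make up $T_d$. For $i\le d<k$, let
$\eps^{ik}_j$ and $f^{ik}_j$ be the quantities $\eps_{j+k-d-1}$ and $F_{j+k-d}$
of \eqref{eq:F} at the crossing of rows $i$ and $k$, and set
\begin{equation}
\phi_j=\sum_{i\le d<k}\log f^{ik}_j\ge0,\qquad\mbox{so that}\quad
H_d(X)=\phi_1+\cdots+\phi_n .
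\end{equation}
Under the monomial rule, row $i$ reaches this crossing shifted by $s=k-d-1$,
and row $k$ reaches it with entries
$u^k_j\prod_{i<l\le d}u^l_{j-s}/u^l_{j-s-1}$. The value of $\eps^{ik}_j$ under
this rule is therefore
\begin{equation}\label{eq:eta}
\eta^{ik}_{d,j}=\prod_{i\le e<k}\eps^e_{j+(e-d)_+},\qquad (x)_+=\max\{x,0\}.
\end{equation}
Note that $\eps^d_j$ is always one of the factors.

\begin{lemma}\label{lem:comp}
$(1)$ $\log T_dX-\log S_dX=O(H_d(X))$, with a constant depending only on
$m,n$.\newline
$(2)$ $U^d_{j+m-d}(T_dX)=U^d_j(X)\,e^{\phi_j-\phi_{j-1}}$.\newline
$(3)$ $\phi_j\ge\log(1+\eps^d_j)$. On any set where $H_d$ and the $\eps^i_l$ with
$i\ne d$ are bounded, one also has $\phi_j=O(\eps^d_j)$.
\end{lemma}
\pf
In logarithmic coordinates a crossing differs from the monomial rule, which is
linear, by at most its energy. This gives (1), and also
$\eps^{ik}_j=\eta^{ik}_{d,j}\,e^{O(H_d(X))}$. Part (2) is the iterate of the first
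formula in \eqref{eq:R}. Part (3) follows from $\eps^{d,d+1}_j=\eps^d_j$ and
$1+\eps^{ik}_j\le f^{ik}_j\le1+\eps^{ik}_jf^{ik}_{j-1}$.
\QED

\section{Total energy of an orbit}
We define the {\em total energy} of $X\in\CX$ in the direction $d$ by
\begin{equation}
\CE_d(X)=\sum_{N=0}^\infty H_d(T_d^NX).
\end{equation}
In this section we prove that it is finite, and that none of
$T_1,\ldots,T_{m-1}$ increases it.

\subsection{Finiteness}
Along an orbit, the block $A$ passes through a succession of blocks of which
we know little. Lemma \ref{lem:inv} allows us to replace these blocks by the
rows of the initial matrix, multiplied by powers of $q$.

\begin{lemma}\label{lem:carrier}
Let $v^1,v^2,\ldots$ be rows with $v^l_j=O(\rho^l)$. For any word $A$, the
energy $H(A|v^1\cdots v^L)$ is bounded as $L\to\infty$.
\end{lemma}
\pf
Move the last row $u$ of $A$ through $v^1,v^2,\ldots$, and let $u^{(l)}$ be its
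value after $l$ crossings. By \eqref{eq:Toda},
$\max_ju^{(l)}_j\le\max_ju^{(l-1)}_j+\max_jv^l_j$, so the entries of $u^{(l)}$ are
bounded above. Since $a(u^{(l)})=a(u)$, they are also bounded away from $0$.
Hence the $l$-th crossing has energy $O(\rho^l)$, and it leaves behind a row with
entries $v^l_ju^{(l-1)}_j/u^{(l)}_j=O(\rho^l)$. We conclude by induction on the
length of $A$.
\QED

\begin{theorem}\label{thm:finite}
$\CE_d(X)<\infty$ for every $X\in\CX$.
\end{theorem}
\pf
For $X=AB$ consider the words
\[
V_0(X)=B,\qquad V_L(X)=B\,(qA)(qB)\cdots(q^LA)(q^LB).
\]
Write $T_dX=A_1B_1$. Then $(q^lA)(q^lB)\sim(q^{l-1}B_1)(q^lA_1)$, and hence
\[
V_L(X)\ \sim\ B\;V_{L-1}(T_dX)\;(q^LA_1).
\]
Lemma \ref{lem:inv} and \eqref{eq:add} give
$H(A|V_L(X))\ge H_d(X)+H(A_1|V_{L-1}(T_dX))$. By iteration,
\begin{equation}\label{eq:key}
\sum_{N=0}^LH_d(T_d^NX)\le H(A|V_L(X)).
\end{equation}
The right-hand side is bounded by Lemma \ref{lem:carrier}.
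\QED

\subsection{Monotonicity}
\begin{theorem}\label{thm:mono}
$\CE_d(T_eX)\le\CE_d(X)$ for all $1\le d,e\le m-1$.
\end{theorem}
\pf
This is clear for $e=d$. For $e\ne d$ we construct a function $\kappa$ such that
$0\le\kappa\le H_d$ and
\begin{equation}\label{eq:cob}
H_d(T_eX)=H_d(X)-\kappa(X)+\kappa(T_dX).
\end{equation}
Summing \eqref{eq:cob} along the orbit of $T_d$, on which $\kappa\to0$ by
Theorem \ref{thm:finite}, we then get $\CE_d(T_eX)=\CE_d(X)-\kappa(X)$.
Write $X=ABC$, cutting after the rows $d$ and $e$.

If $e<d$, let $AB\to B_1A_1$, $A_1C\to C_1A_2$, $B_1C_1\to C_2B_2$, and put
$\kappa(X)=H(A_1|C)$. Then $T_eX=A_2(qB_1)(qC_1)$. By the braid relations,
$T_dX=A_3B_3(qC_2)$ with $A_3B_3\to B_2A_2$, so that $\kappa(T_dX)=H(A_2|qC_2)$.
Now Lemma \ref{lem:inv} and \eqref{eq:add} give
\[
\begin{array}{l}
H_d(X)=H(B_1A_1|C)=\kappa(X)+H(B_1|C_1),\\[2pt]
H_d(T_eX)=H(B_1|C_1)+\kappa(T_dX).
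\end{array}
\]

If $e>d$, let $BC\to C_1B_1$, $AC_1\to C_2A_1$, $A_1B_1\to B_2A_2$, and put
$\kappa(X)=H(A|C_1)$. Then $T_eX=A_1B_1(qC_2)$, and $T_dX=A_2(qB_3)(qC_3)$ with
$B_3C_3\to C_2B_2$. Again $\kappa(T_dX)=H(A_2|qC_2)$, and
\[
\begin{array}{l}
H_d(X)=H(A|C_1B_1)=\kappa(X)+H(A_1|B_1),\\[2pt]
H_d(T_eX)=H(A_1|B_1)+\kappa(T_dX).
\end{array}
\]
In both cases $\kappa$ has the required properties.
\QED

\section{Linearization of the birational action}
We first improve the summability of the energy to exponential decay. From this
we derive the conjugacy of the translations with their monomial parts.

\subsection{Exponential decay of the energy}
\begin{proposition}\label{prop:exp}
For every $X\in\CX$ one has $H_d(T_d^NX)=O(\rho^N)$.
\end{proposition}
\pf
We write $f(N)$ for the value of a function $f$ at $T_d^NX$, and omit the upper
index in $\eps^d_j$ and $\mu^d_j$. The numbers
$\delta_N=H_d(N)+\cdots+H_d(N+n-1)$ are summable by Theorem \ref{thm:finite}.
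Lemmas \ref{lem:S} and \ref{lem:comp} (1) give
\begin{equation}\label{eq:drift}
\begin{array}{l}
\log\mu_j(N+1)=\log\mu_j(N)+O(\delta_N),\\[2pt]
\log\eps^i_j(N+n)=\log\eps^i_j(N)+O(\delta_N)\qquad(i\ne d),\\[2pt]
\log\eps_j(N+n)=\log\eps_j(N)+n\log\mu_j(N)+O(\delta_N).
\end{array}
\end{equation}
Hence $\mu_j(N)$ has a positive limit $\mu_j(\infty)$, and the $\eps^i_j(N)$ with
$i\ne d$ are bounded. By Lemma \ref{lem:comp} (3), $\eps_j(N)\to0$ and
$\phi_j(N)=O(\eps_j(N))$. In particular $\mu_j(\infty)\le1$. Let
\[
J=\{j\in\BZ/n\BZ\mid\mu_j(\infty)=1\}.
\]
For $j\notin J$, \eqref{eq:drift} shows that $\eps_j(N)$, and therefore
$\phi_j(N)$, is $O(\rho^N)$. It remains to prove that $J$ is empty.

Put $s(N)=\sum_{j\in J}\log\mu_j(N)$. Since $J$ is stable under
$j\mapsto j+m-d$, Lemma \ref{lem:comp} (2) and \eqref{eq:mu} give
\begin{equation}
s(N+1)-s(N)=\sum_{j\in J}(\phi_{j+1}-2\phi_j+\phi_{j-1})(N)
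\le2\sum_{j\notin J}\phi_j(N)=O(\rho^N).
\end{equation}
As $s(N)\to0$, it follows that $s(N)\ge-C\rho^N$ for some constant $C$. By
\eqref{eq:drift}, the sum $\sum_{j\in J}\log\eps_j(N)$ is then bounded below.
Since every $\eps_j(N)$ tends to $0$, the set $J$ is empty.
\QED

Combining this with Theorem \ref{thm:mono}, we obtain
\begin{equation}\label{eq:decay}
H_d(T^\nu X)\le\CE_d(T^\nu X)\le\CE_d(T_d^{\nu_d}X)=O(\rho^{\nu_d}),
\end{equation}
uniformly in $\nu\in\BN^{m-1}$.

\subsection{The asymptotic correspondence}
Let $D$ be a nonempty subset of $\{1,\ldots,m-1\}$, the set of those times which
tend to infinity. For $\nu\in\BN^D$ we write $\min\nu=\min_{d\in D}\nu_d$, and we
put $\one=(1,\ldots,1)\in\BN^D$. The open set
\begin{equation}
\CA_D=\{Y\in\CX\mid\mu^d_j(Y)<1\ \ (d\in D,\ j\in\BZ)\}
\end{equation}
is stable under all $S_d^{\pm1}$ by Lemma \ref{lem:S}.

\begin{theorem}\label{thm:main}
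For every $X\in\CX$ there is a unique $Y=\Omega_D(X)\in\CA_D$ such that
\begin{equation}\label{eq:main}
(T^\nu X)^i_j=(S^\nu Y)^i_j\,\bigl(1+O(\rho^{\min\nu})\bigr)
\qquad(\nu\in\BN^D).
\end{equation}
The map $\Omega_D:\CX\to\CA_D$ is a real analytic diffeomorphism. It preserves
the row products $a_i$ and the column products $U^m_j$, and
\begin{equation}
\Omega_D\circ T_d=S_d\circ\Omega_D\qquad(d\in D).
\end{equation}
\end{theorem}
\pf
We use logarithmic coordinates throughout. Put $Y_\nu=S^{-\nu}T^\nu X$. By
Lemma \ref{lem:comp} (1),
\begin{equation}\label{eq:incr}
|Y_{\nu+e_d}-Y_\nu|\le C(1+|\nu|)\,H_d(T^\nu X),
\end{equation}
where $e_d$ is the $d$-th unit vector and $C$ depends only on $m,n$. By
\eqref{eq:decay}, the limit $Y=\Omega_D(X)=\lim_NY_{N\one}$ exists, and it equals
$\lim_NY_{\nu+N\one}$ for each fixed $\nu$. Hence $\Omega_D(T^\nu X)=S^\nu Y$. Applying
\eqref{eq:incr} with $T^\nu X$ as the initial point, we get
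\[
|S^\nu Y-T^\nu X|=O\Bigl(\sum_{N\ge0}(1+N)\rho^{\min\nu+N}\Bigr),
\]
which is \eqref{eq:main}. Conversely \eqref{eq:main} forces $Y=\lim_NY_{N\one}$,
because the linear part of $S^{-N\one}$ is $O(N)$. The maps $T_d$ and $S_d$ act in
the same way on the row and column products, so $\Omega_D$ preserves these.
For $d\in D$ we have $\eps^d_j(T^{nN\one}X)\to0$ by \eqref{eq:decay} and
Lemma \ref{lem:comp} (3). Hence $\eps^d_j(Y)\mu^d_j(Y)^{nN}\to0$, and $Y\in\CA_D$.

Now fix $Y^0\in\CA_D$, and write $\mathsf T=T^{n\one}$, $\mathsf S=S^{n\one}$. Denote
by $\mathfrak B_r$ the complex ball of radius $r$ about $Y^0$. Choose $r>0$ and
$\sigma<1$ so that $|\mu^d_j|\le\sigma$ on $\mathfrak B_{3r}$ for $d\in D$. On the sets
$S^\nu\mathsf S^N\mathfrak B_{3r}$ with $0\le\nu_d\le n$, all the $\eps^i_j$ are bounded
uniformly in $N\ge0$, and those with $i\in D$ are $O(\sigma^N)$. Hence
$\eta^{ik}_{d,j}=O(\sigma^N)$ there for $d\in D$. By induction over the finitely many
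crossings in $\mathsf T$, each $F_j$ that occurs is $1+O(\sigma^N)$ on
$\mathsf S^N\mathfrak B_{3r}$. For large $N$, therefore,
\[
\Phi_N=\mathsf S^{-N-1}\,\mathsf T\,\mathsf S^N=\mathrm{id}+O(N\sigma^N)
\]
is holomorphic on $\mathfrak B_{3r}$. It follows that
$\Psi_N=\lim_{N'\to\infty}\Phi_{N'}\circ\cdots\circ\Phi_N$ is holomorphic on
$\mathfrak B_{2r}$ for large $N$, and tends uniformly to the identity as $N\to\infty$. By
Cauchy's estimate its derivative tends to the identity on $\mathfrak B_r$. Thus, for
large $N$, the map $\Psi_N$ is an analytic diffeomorphism of the real part of
$\mathfrak B_r$ onto a neighbourhood of $Y^0$. On this real ball we have, by
construction,
\begin{equation}\label{eq:local}
\Omega_D\circ\mathsf T^{-N}\mathsf S^N=\Psi_N .
\end{equation}
So $Y^0$ lies in the image of $\Omega_D$. If $\Omega_D(X)=Y^0$, then
$\mathsf S^{-N}\mathsf T^NX$ lies in $\mathfrak B_r$ for large $N$, and hence equals
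$\Psi_N^{-1}(Y^0)$. Thus $Y^0$ has only one preimage, and \eqref{eq:local} shows
that $\Omega_D$ is an analytic diffeomorphism near it.
\QED

For $D=\{1,\ldots,m-1\}$ the whole translation lattice is linearized at once,
since $\Omega_D$ commutes with scalar multiplication. The other sets $D$ account
for the directions lying on the walls of a Weyl chamber.

\begin{corollary}\label{cor:all}
For each $g\in\widetilde W^m$ there is an integer $K\ge1$ with the following
property. For every $X\in\CX$ and every $i,j$,
\[
(g^NX)^i_j=c\,\alpha^N\bigl(1+O(\rho^N)\bigr)\qquad(N\to+\infty),
\]
where $c,\alpha>0$ depend only on $X,i,j$ and on $N$ modulo $K$.
\end{corollary}
\pf
Some power $g^k$ is a translation, so $g^k=q^l\,w^{-1}T^\nu w$ with $w\in\FS_m$,
$\nu\in\BN^{m-1}$ and $l\in\BZ$. Take $K=kn$. The case $\nu=0$ is trivial. Otherwise
apply Theorem \ref{thm:main} to the points $wg^sX$ $(0\le s<K)$, with $D$ the
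support of $\nu$, and use Lemma \ref{lem:S} (3). Sequences of the stated form
are closed under sums, products and quotients, so the subtraction-free map
$w^{-1}$ preserves this form.
\QED

\begin{example}\rm
For $m=2$, put $b_j=u^1_ju^2_j$ and $\eps_j=\eps^1_j$. The ratios $b_{j+1}/b_j$ are
constants of motion, and $T_1$ acts by
\[
\eps_j\ \longmapsto\ q\,\frac{b_{j+1}}{b_j}\,\eps_{j-1}\frac{F_{j-1}}{F_{j+1}} .
\]
For $n=3$ this is the $q$-Painlev\'e IV equation \cite{KNY2}. Here $\mu^1_j=q$ and
$\CA_{\{1\}}=\CX$. If $n$ is odd, the $b_j$ and $\eps_j$ are coordinates on $\CX$.
Theorem \ref{thm:main} then says that, for any positive $b_j$, the limits
$\lim_Nq^{-nN}\eps_j(T_1^{nN}X)$ exist and parametrize the positive solutions
bijectively by $\BR_{>0}^n$.
\end{example}

\section{The connection problem}
In \cite{NY} the insertion tableau of a finite word is encoded by a product of
inverses of bidiagonal matrices, and the inverse RSK correspondence is obtained
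from a Gauss decomposition. We now form the analogous object for the doubly
infinite word $\cdots(q^{-1}X)X(qX)\cdots$. It is the Birkhoff matrix of the
associated linear $q$-difference system, and we use it to compute $\Omega_D$.

\subsection{The theta matrix of an infinite word}
A $\BZ\times\BZ$ matrix $G$ is {\em periodic} if $G_{j+n,k+n}=G_{jk}$. Let $\CR$ be
the algebra of periodic matrices whose entries decay faster than any
exponential in $|k-j|$, with the norm $\|G\|=\max_j\sum_k|G_{jk}|$. We identify
$\CR$ with the algebra of holomorphic $n\times n$ matrix functions on $\BC^\ast$ by
\begin{equation}
G(z)_{jk}=\sum_{l\in\BZ}G_{j,k+ln}\,((-1)^nz)^l\qquad(1\le j,k\le n).
\end{equation}
Then $\det E(u)(z)=a(u)-z$. Put $Q=\diag(q^j)_{j\in\BZ}$, so that
$E(qu)=q\,QE(u)Q^{-1}$. For $0\le d\le e\le m$ we define
\begin{equation}
\CL_{d,e}(X)=\diag(U^d)\,E(u^{d+1})\cdots E(u^e)\,\Lambda^{m-e}Q,\qquad
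Z_d=\CL_{d,d}.
\end{equation}
Each $Z_d$ has a single nonzero diagonal. The lowest diagonal of $\CL_{d,e}$ is
$Z_e$, and the highest is $Z_d$. We write $\CL(X)=\CL_{0,m}(X)=M(X)Q$, where
$M(X)=E(u^1)\cdots E(u^m)$. Up to a scalar and a power of $Q$, the matrix
$\CL(X)^l$ is the product of the $E(u)$ over $l$ periods of the infinite word.
Note that
\begin{equation}\label{eq:Gamma}
Z_d^n=\Gamma_d\,\Lambda^{n(m-d)},\qquad \Gamma_d=\diag(\gamma^d_j),\qquad
\gamma^d_j=\prod_{l=0}^{n-1}q^{j+(l+1)(m-d)}U^d_{j+l(m-d)},
\end{equation}
and that $\gamma^d_{j+1}=(\mu^d_j)^n\gamma^d_j$ and
$\gamma^d_{j+m-d}=q^{n(m-d)}\gamma^d_j$. We call $X$ {\em nonresonant} if the
diagonal entries $\beta_j=q^jU^m_j$ $(j\in\BZ)$ of $Z_m$ are distinct.

\begin{lemma}\label{lem:theta}
Let $\CL$ be a matrix with finitely many nonzero diagonals, such that $\CL Q^{-1}$
is periodic.\newline
$(1)$ If the lowest diagonal of $\CL$ is $Z_e$ and all $\mu^e_j<1$, then
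$\Theta^+=\lim_lZ_e^{-l}\CL^l$ exists and lies in $\CR$. It is the unique periodic
upper unitriangular solution of $\Theta^+\CL=Z_e\Theta^+$.\newline
$(2)$ If the highest diagonal of $\CL$ is $Z_d$ and all $\mu^d_j<1$, then
$\Theta^-=\lim_l\CL^lZ_d^{-l}$ exists and lies in $\CR$. It is the unique periodic
lower unitriangular solution of $\CL\Theta^-=\Theta^-Z_d$.\newline
$(3)$ For $e=m$, the equation in $(1)$ has a unique such solution, and it lies
in $\CR$, provided only that the $\beta_j$ are distinct.\newline
For a fixed bandwidth, the solutions depend continuously in norm on the other
diagonals of $\CL$.
\end{lemma}
\pf
Let $Z$ be the diagonal in question, and let $\Gamma=\diag(\gamma_j)$ correspond to
it as in \eqref{eq:Gamma}. The matrices $G_l=Z^{-l-1}\CL Z^l$ are periodic, and
\begin{equation}\label{eq:G}
\begin{array}{c}
Z^{-l}\CL^l=G_{l-1}\cdots G_1G_0,\qquad
\CL^lZ^{-l}=G_{-1}G_{-2}\cdots G_{-l},\\[3pt]
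(G_{l+n})_{jk}=(G_l)_{jk}\,\gamma_k/\gamma_j .
\end{array}
\end{equation}
In case (1) the $G_l$ are upper unitriangular, and they tend to $1$ geometrically
as $l\to+\infty$. The first product therefore converges in norm and locally
uniformly in $z$. Case (2) is similar, with $l\to-\infty$. The quotient of two
solutions commutes with $Z^n$ and $\Lambda^n$, hence with $\Gamma$. As the $\gamma_j$
are distinct, it is diagonal, and so equals $1$.

In case (3) the equation is the recursion
\[
(\beta_j-\beta_k)\Theta^+_{jk}=\sum_{s\ge1}\Theta^+_{j,k-s}\CL_{k-s,k}\qquad(k>j).
\]
It has a bounded number of terms, and
$\CL_{k-s,k}/(\beta_j-\beta_k)=O(q^{k-j})$. Its solution therefore decays faster than
any exponential, locally uniformly in $\CL$. In each case continuity follows
from the uniformity of the estimates.
\QED

Since $\mu^0_j=q$, the lemma applies to $\CL(X)$ for every nonresonant $X$. We define
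the {\em theta matrix} of $X$ by
\begin{equation}
\Theta(X)=\Theta^+\Theta^-,\qquad\mbox{so that}\quad Z_m\Theta(X)=\Theta(X)Z_0 .
\end{equation}
The last relation reads $\beta_j\Theta_{jk}=q^k\Theta_{j,k-m}$. Hence $\Theta(X)$ is
determined by the $\beta_j$ and $mn$ of its entries, and the entries of $\Theta(X)(z)$
are finite sums of Jacobi theta series. We write $G\doteq G'$ if $G=CG'$ for a
periodic diagonal matrix $C$ with positive diagonal entries.

\begin{lemma}\label{lem:cov}
$\Theta(wX)=\Theta(X)$ for $w\in\FS_m$, and $\Theta(T_dX)\doteq\Theta(X)\Lambda^{m-d}$.
\end{lemma}
\pf
The first assertion holds since $M(wX)=M(X)$. For the second, let
$X=AB\to B'A'$, and let $G$ be the product of the $E(v)$ over the rows $v$ of $B'$.
Then $G\,\CL(T_dX)=q^{m-d}\CL(X)\,G$ and $Z_m(T_dX)=q^{m-d}Z_m(X)$. By uniqueness,
\[
\Theta^+(T_dX)=C^{-1}\Theta^+(X)\,G,\qquad
G\,\Theta^-(T_dX)=\Theta^-(X)\Lambda^{m-d},
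\]
where $C$ is the main diagonal of $G$. The assertion follows on multiplying.
\QED

\subsection{Factorization by the asymptotic data}
Write $D=\{d_1<\cdots<d_{h-1}\}$, $d_0=0$ and $d_h=m$. For a nonresonant
$Y\in\CA_D$, Lemma \ref{lem:theta} applies to each
$\CL_c=\CL_{d_{c-1},d_c}(Y)$. It gives matrices $\Theta_c^\pm$, and we put
\begin{equation}
\Theta_c(Y)=\Theta_c^+\Theta_c^-,\qquad
\Theta_D(Y)=\Theta_h(Y)\cdots\Theta_2(Y)\Theta_1(Y).
\end{equation}
Taking determinants in the defining equations, we find
\begin{equation}\label{eq:det}
\det\Theta_c^+(z)=\prod_i\prod_{l\ge1}(1-q^{nl}z/a_i),\qquad
\det\Theta_c^-(z)=\prod_i\prod_{l\ge0}(1-q^{nl}a_i/z),
\end{equation}
where $d_{c-1}<i\le d_c$. The same formulas hold for $\Theta^\pm(X)$, with
$1\le i\le m$.

\begin{theorem}\label{thm:fact}
If $X\in\CX$ is nonresonant and $Y=\Omega_D(X)$, then
$\Theta(X)\doteq\Theta_D(Y)$.
\end{theorem}
\pf
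Put $L=nN$ and $X^{(N)}=T^{L\one}X$. The matrices $Z_d$ and $\Gamma_d$ are evaluated
at $Y$ unless otherwise indicated. For $1\le c\le h$ let
\[
P_c=Z_{d_1}^L\cdots Z_{d_{c-1}}^L\quad(P_1=1),\qquad
\CL_c^{(N)}=P_c^{-1}\CL(X^{(N)})P_c .
\]

{\em Step 1.} We claim that
\begin{equation}\label{eq:step1}
\|(\CL_c^{(N)}-\CL_c)Q^{-1}\|=O(\rho^N).
\end{equation}
An entry of $M$ is a sum over paths, which traverse the $i$-th factor either by a
vertical edge of weight $u^i_j$ or by a slanted edge of weight $1$. Let $e\in D$,
and split $M=M'M''$ after $e$ factors. By Lemma \ref{lem:S} (3), the map $S_e^n$
multiplies the weight of a path by a factor $(\mu^e_j)^n<1$ for each vertical edge
in the rows $i>e$. In terms of matrices, it replaces $MQ$ by
$q^{n(m-e)}M'\Gamma_eM''\Gamma_e^{-1}Q$. If we then apply $G\mapsto Z_e^{-n}GZ_e^n$, we
get $(\Gamma_e^{-1}M'\Gamma_e)M''Q$. The combined operation thus multiplies the weight by
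a factor $(\mu^e_j)^n$ for each slanted edge in the rows $i\le e$.

In $P_c^{-1}\CL(S^{L\one}Y)P_c$, the first rule is applied $N$ times for each
$e\ge d_c$ in $D$, and the second $N$ times for each $e\le d_{c-1}$ in $D$. A path
keeps its weight if it is vertical in the rows $i\le d_{c-1}$ and slanted in the
rows $i>d_c$. These paths make up $\CL_c$, and all the others get weight
$O(\rho^N)$. By \eqref{eq:main}, replacing $S^{L\one}Y$ with $X^{(N)}$ multiplies each
weight by $1+O(\rho^N)$. This proves \eqref{eq:step1}.

{\em Step 2.} For $1\le c<h$ we claim that
\begin{equation}\label{eq:step2}
\CN_c:=P_{c+1}^{-1}\CL(X^{(N)})^LP_c\ \longrightarrow\ \Theta^-_{c+1}\Theta^+_c
\qquad(N\to\infty).
\end{equation}
Let $Z=Z_{d_c}$. Then $\CN_c=G_{L-1}\cdots G_1G_0$, where
\[
G_l=Z^{-l-1}\CL_c^{(N)}Z^l=Z^{L-l-1}\CL_{c+1}^{(N)}Z^{l-L}.
\]
By \eqref{eq:step1}, for fixed $l$ the matrices $G_l$ and $G_{L-l}$ converge to the
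factors in the products \eqref{eq:G} for $\Theta_c^+$ and $\Theta_{c+1}^-$,
respectively. We use the relation $(G_{l+n})_{jk}=(G_l)_{jk}\gamma_k/\gamma_j$ to
estimate the entries with $k\ge j$ from $l=0$, and those with $k<j$ from $l=L$. With
$\sigma=\max_j\mu^{d_c}_j<1$, this gives
\[
\|G_l-1\|=O(\sigma^l+\sigma^{L-l}+\rho^N)\qquad(0\le l\le L).
\]
Hence the product of the $G_l$ over $l_0\le l<L-l_0$ is
$1+O(\sigma^{l_0}+L\rho^N)$. Letting $N\to\infty$ and then $l_0\to\infty$, we obtain
\eqref{eq:step2}.

{\em Step 3.} Let $\Theta^\pm$ denote the two factors of $\Theta(X^{(N)})$. Then
\begin{equation}\label{eq:step3}
P_h^{-1}Z_m(X^{(N)})^{(h-1)L}\,\Theta(X^{(N)})
=(P_h^{-1}\Theta^+P_h)\,\CN_{h-1}\cdots\CN_1\,\Theta^- .
\end{equation}
Here $P_h^{-1}\Theta^+P_h$ is the upper solution for $\CL_h^{(N)}$, whose main
diagonal is exactly $Z_m$, and $\Theta^-$ is the lower solution for $\CL_1^{(N)}$, whose
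highest diagonal is $Z_0$. By \eqref{eq:step1} and Lemma \ref{lem:theta}, they
converge to $\Theta_h^+$ and $\Theta_1^-$. So the right-hand side of
\eqref{eq:step3} tends to $\Theta_D(Y)$.

Put $K=L\sum_{d\in D}(m-d)$, a multiple of $n$. Then $P_h$ is a positive diagonal
matrix times $\Lambda^K$, and $\Theta(X^{(N)})\doteq\Theta(X)\Lambda^K$ by
Lemma \ref{lem:cov}. Hence the left-hand side is $C_N\Theta(X)$ with $C_N$ positive
diagonal. By \eqref{eq:det}, no row of $\Theta(X)$ or of $\Theta_D(Y)$ vanishes.
Therefore $C_N$ is periodic and has a positive limit.
\QED

\subsection{Connection formulas}
We say that the parameters of $X$ are {\em generic} if $X$ is nonresonant and
$a_i/a_k\notin q^{n\BZ}$ for $i\ne k$. This is a condition on the row and column
products only.

\begin{lemma}\label{lem:inj}
Suppose that $X,\tilde X\in\CX$ have the same row and column products, and that
these are generic. If $\Theta(\tilde X)\doteq\Theta(X)$, then $\tilde X=X$.
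\end{lemma}
\pf
This is Birkhoff's argument \cite{B}. From
$\tilde\Theta^+\tilde\Theta^-=C\Theta^+\Theta^-$ we get the identity of meromorphic
functions
\[
(\Theta^+)^{-1}C^{-1}\tilde\Theta^+=\Theta^-(\tilde\Theta^-)^{-1}.
\]
By \eqref{eq:det} the two sides have no common pole. The left-hand side is regular
and upper triangular at $z=0$, and the right-hand side is regular and lower
unitriangular at $z=\infty$. Hence both equal $1$. Thus $\tilde\Theta^-=\Theta^-$, and
so $M(\tilde X)=M(X)$. The kernel of $M(X)(a_m)$ is that of $E(u^m)(a_m)$, and it
determines $u^m$. We cancel the last factor and repeat.
\QED

Consider a solution $X(N)=T^{N\nu}X$ $(N\in\BZ)$, where $\nu\in\BN^{m-1}$ has
support $D$. Let $w_0$ be the longest element of $\FS_m$, and put
$\nu^\ast_d=\nu_{m-d}$ and $D^\ast=\{m-d\mid d\in D\}$. Define
\begin{equation}
Y^+=\Omega_D(X),\qquad Y^-=\Omega_{D^\ast}(w_0X).
\end{equation}
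Since $w_0T_d^{-1}w_0=q^{-1}T_{m-d}$, Theorem \ref{thm:main} gives, entry by entry as
$N\to+\infty$,
\begin{equation}
\begin{array}{rcl}
X(N)&=&S^{N\nu}Y^+\,(1+O(\rho^N)),\\[2pt]
w_0X(-N)&=&q^{-N|\nu|}S^{N\nu^\ast}Y^-\,(1+O(\rho^N)).
\end{array}
\end{equation}
The {\em connection problem} is to find $Y^+$ from $Y^-$.

\begin{theorem}\label{thm:conn}
The connection map $Y^-\mapsto Y^+$ is a real analytic diffeomorphism
$\CA_{D^\ast}\to\CA_D$. It preserves the column products and reverses the order of
the row products. If the parameters are generic, then $Y^+$ is the only point of
$\CA_D$ with these products that satisfies
\begin{equation}\label{eq:conn}
\Theta_D(Y^+)\doteq\Theta_{D^\ast}(Y^-).
\end{equation}
\end{theorem}
\pf
The connection map is $\Omega_D\circ w_0\circ\Omega_{D^\ast}^{-1}$. Both sides of
\eqref{eq:conn} are $\doteq\Theta(X)$, by Theorem \ref{thm:fact} and
Lemma \ref{lem:cov}. Any other solution in $\CA_D$ has the form $\Omega_D(\tilde X)$
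by Theorem \ref{thm:main}. Then $\Theta(\tilde X)\doteq\Theta(X)$, and
Lemma \ref{lem:inj} gives $\tilde X=X$.
\QED

For the remaining parameters the connection map is determined by continuity.
We finally show how to extract the exponents from $\Theta=\Theta(X)$, or equally
from $\Theta=\Theta_{D^\ast}(Y^-)$. Assume that the parameters are generic. Fix
$d=d_c\in D$, and put $K=n(m-d)$. For $i>d$, let $\ell^i$ be the left null vector of
$\Theta$ at the simple zero $z=a_i$ of its determinant:
\[
\ell^i\Theta=0,\qquad \ell^i_{j-n}=(-1)^na_i\,\ell^i_j,\qquad\ell^i\ne0 .
\]
For $\gamma\in\BC^\ast$ and $1\le s\le K$, let $\xi^s(\gamma)$ be the column vector
supported on $s+K\BZ$ with $\xi_s=1$ and $\gamma\,\xi_j=\beta_j^n\,\xi_{j-K}$. Define the
$K\times K$ determinant
\begin{equation}
\Delta_d(\gamma)=\det\bigl(\ell^iZ_m^l\,\xi^s(\gamma)\bigr)_{(i,l),\,s}
\qquad(d<i\le m,\ \ 0\le l<n,\ \ 1\le s\le K).
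\end{equation}
Each of its entries is a Jacobi theta series in $\gamma$.

\begin{proposition}\label{prop:det}
The zeros of $\Delta_d$ in $\BC^\ast$ are precisely the numbers $\gamma^d_j(Y^+)$,
$j\in\BZ$. In particular they are all positive, and the $\mu^d_j(Y^+)^n$ are the
ratios of consecutive zeros.
\end{proposition}
\pf
Write $\Theta=\Xi\,\Theta_c\cdots\Theta_1$ with $\Xi\doteq\Theta_h\cdots\Theta_{c+1}$, all
factors being evaluated at $Y^+$. Let $\CS$ be the space of column vectors which decay
faster than any exponential; as an $\CR$-module it is the space of holomorphic
maps $\BC^\ast\to\BC^n$. By \eqref{eq:det}, the zeros of $\det\Xi$ are the points
$a_iq^{-nl}$ $(i>d,\ l\in\BZ)$. They are simple, and $\Theta_c\cdots\Theta_1$ is
invertible there. The left null vector of $\Xi$ at such a point is therefore that of
$\Theta$, namely $\ell^iZ_m^l$. Hence $\Xi$ is injective on $\CS$, with image
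\[
\Xi\CS=\{\xi\in\CS\mid\ell^iZ_m^l\xi=0\quad(i>d,\ l\in\BZ)\}.
\]
From $Z_m\Xi=\Xi Z_d$ we get $(Z_m^n\Lambda^{-K})\,\Xi=\Xi\,\Gamma_d$. So the eigenvalues
of $Z_m^n\Lambda^{-K}$ on $\Xi\CS$ are the $\gamma^d_j$, and the eigenvectors are the
columns of $\Xi$. On the other hand, the $\gamma$-eigenspace of $Z_m^n\Lambda^{-K}$ in
$\CS$ has the basis $\xi^1(\gamma),\ldots,\xi^K(\gamma)$. On this eigenspace the
functionals $\ell^iZ_m^{l+n}$ and $\ell^iZ_m^l$ differ by a nonzero factor. It therefore
meets $\Xi\CS$ nontrivially if and only if $\Delta_d(\gamma)=0$.
\QED

\begin{remark}\rm
For $D=\{1,\ldots,m-1\}$, the maps $\Omega_D\,r_k\,\Omega_D^{-1}$ define a real analytic
action of $\FS_m$ on $\CA_D$. By Theorem \ref{thm:fact}, it refactorizes a product
of $m$ theta matrices, permuting the zeros of their determinants.
Refactorizations of matrix theta functions were introduced by Odesskii \cite{O}
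as a source of set-theoretical solutions of the Yang-Baxter relation. Their
appearance here is a nonlinear analogue of the appearance of elliptic
$R$-matrices as connection matrices of the $q$-KZ equation \cite{FR}.
\end{remark}

\section{Linearization of the combinatorial action}
We now pass to the piecewise linear action. Here the asymptotic formula becomes
exact after finitely many steps.

\subsection{The energy in combinatorial variables}
Replace products, quotients and sums by sums, differences and maxima. The entries
$u^i_j$ are now integers, $q$ is a negative integer, and $qB$ means that $q$ is added
to every entry of $B$. We keep the notation of the previous sections. For instance,
\begin{equation}
\begin{array}{c}
\displaystyle
\eps_j=v_{j+1}-u_j,\qquad
F_j=\max_{0\le r<n}(\eps_{j-1}+\cdots+\eps_{j-r}),\\[8pt]
\displaystyle
H(u|v)=\sum_{j=1}^nF_j,\qquad
\eta^{ik}_{d,j}=\sum_{i\le e<k}\eps^e_{j+(e-d)_+}.
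\end{array}
\end{equation}
By \eqref{eq:dict}, the symmetry following it, and multiplication of all the entries
by $n$, this covers the action of \cite{NY}, Section 4.5, for all integers
$\sfp,\sfq$ with $m\sfp+n\sfq\ne0$.

Identities between subtraction-free functions survive this replacement
(\cite{NY}, Section 1.3). Hence the group relations, \eqref{eq:Toda} and
Lemmas \ref{lem:inv} and \ref{lem:S} remain valid. So does
Lemma \ref{lem:carrier}, for rows with $v^l_j\to-\infty$. Indeed, the relation
$\max\{v'_j,u'_{j+1}\}=\max\{u_j,v_{j+1}\}$ shows that the moving row is bounded
above, and it is bounded below because its sum is constant. Thus all but finitely
many of its crossings have energy $0$, and the rows it leaves behind again tend
to $-\infty$. The proofs of Theorems \ref{thm:finite} and \ref{thm:mono} used only
these facts and $H\ge0$, so both theorems hold.

\subsection{A linearizing bijection}
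A crossing has energy $0$ if and only if all its $\eps_j$ are $\le0$, and it then
follows the linear rule. By induction over the crossings of $T_d$,
\begin{equation}\label{eq:free}
H_d(X)=0\ \Longleftrightarrow\
\eta^{ik}_{d,j}(X)\le0\ \ \mbox{for all}\ i,k,j
\ \Longrightarrow\ T_dX=S_dX .
\end{equation}
Let $\CA_D^{\BZ}$ be the set of all $Y\in\Mat_{m,n}(\BZ)$ such that $H_d(S^\nu Y)=0$
$(d\in D)$ whenever $\nu\in\BN^D$ and $\min\nu$ is large enough. By
Lemma \ref{lem:S}, the map $S_e^n$ adds $n\mu^e_{j+(e-d)_+}$ to $\eta^{ik}_{d,j}$ if
$i\le e<k$, and fixes it otherwise. Hence $\CA_D^{\BZ}$ is described by finitely many
linear conditions:
\begin{itemize}
\item[(i)] $\mu^d_j(Y)\le0$ for all $d\in D$ and all $j$;
\item[(ii)] at each point $S^\nu Y$ with $\nu\in\{0,\ldots,n-1\}^D$, and for each
$d\in D$, one has $\eta^{ik}_{d,j}\le0$ whenever $\mu^e_{j+(e-d)_+}=0$ for all $e\in D$
with $i\le e<k$.
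\end{itemize}
Condition (ii) is void when the exponents lie in the open alcove.

\begin{theorem}\label{thm:comb}
For every $X\in\Mat_{m,n}(\BZ)$ there is a unique $Y\in\CA_D^{\BZ}$ such that
\begin{equation}
T^\nu X=S^\nu Y
\end{equation}
for all $\nu\in\BN^D$ with $\min\nu$ large enough. The correspondence $X\mapsto Y$ is a
bijection $\Mat_{m,n}(\BZ)\to\CA_D^{\BZ}$. It preserves the row and column sums, and
it transforms $T_d$ into $S_d$ for $d\in D$.
\end{theorem}
\pf
The series $\CE_d(X)$ converges and its terms are nonnegative integers. Hence
$\CE_d(T_d^{N}X)=0$ for some $N$ and all $d\in D$. By Theorem \ref{thm:mono},
$H_d(T^\nu X)=0$ for all $d\in D$ when $\min\nu\ge N$. By \eqref{eq:free}, the matrix
$Y=S^{-\nu}T^\nu X$ does not depend on such $\nu$, and it belongs to $\CA_D^{\BZ}$.
Conversely, for $Y\in\CA_D^{\BZ}$, \eqref{eq:free} shows that $T^{-\nu}S^\nu Y$ does not
depend on $\nu$ when $\min\nu$ is large. This gives the inverse map. The remaining
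assertions follow from the formula for $Y$.
\QED

As in Corollary \ref{cor:all}, it follows that for every $g\in\widetilde W^m$ and
every integer matrix $X$, the entries of $g^NX$ are eventually affine functions of
$N$ on each residue class modulo an integer $K$ depending only on $g$.

\begin{example}\rm
Let $m=3$, $n=2$, $q=-1$ and $D=\{1\}$. The following is an orbit of $T_1$:
\[
X=\begin{bmatrix}3&0\\0&0\\0&0\end{bmatrix}\to
\begin{bmatrix}3&0\\2&-4\\-4&2\end{bmatrix}\to
\begin{bmatrix}1&2\\2&-6\\-4&0\end{bmatrix}\to
\begin{bmatrix}1&2\\0&-6\\-4&-2\end{bmatrix}\to\cdots .
\]
The successive energies are $0,2,0,0,\ldots$, and for $N\ge2$,
\[
T_1^NX=\begin{bmatrix}1&2\\6-2N&-6\\-4&4-2N\end{bmatrix}=S_1^NY,\qquad
Y=\begin{bmatrix}1&2\\6&-6\\-4&4\end{bmatrix}.
\]
The exponents $(\mu^1_1,\mu^1_2)$ move from $(-4,2)$, outside the alcove, to
$(0,-2)$. So the walls of the alcove, which are excluded in
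Theorem \ref{thm:main}, do occur in the combinatorial setting.
\end{example}

\end{document}
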